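\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage[text={460pt,620pt},centering]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\K}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\ol}{\overline}

\begin{document}
\title[Optimal gradient regularity]{Optimal gradient regularity for degenerate and singular parabolic equations in non-divergence form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study viscosity solutions of $\partial_tu-|Du|^\gamma\Delta_p^Nu=f$ for all $\gamma>-1$ and $p>1$. We prove interior H\"older estimates for the gradient that depend only on the $L^q$ norm of $f$, where $q>n+2$. We also identify the optimal spatial exponent: it is the smaller of $\frac{q-n-2}{q+(q-1)\gamma_+}$ and the gradient H\"older exponent of $p$-harmonic functions. For $\gamma>0$ and bounded $f$, the limiting exponent $\frac1{1+\gamma}$ is not attained. The proof rests on a Liouville theorem stating that ancient solutions with slowly varying gradient are stationary.
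\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the gradient of viscosity solutions to
\begin{equation}\label{eq}
\partial_tu-|Du|^\gamma\Delta_p^Nu=f\quad\text{in}\quad Q_1\subset\R^n\times\R,
\end{equation}
where $-1<\gamma<\infty$, $1<p<\infty$ and $\Delta_p^Nu:=\Delta u+(p-2)|Du|^{-2}\langle D^2u\,Du,Du\rangle$. This family contains the normalized $p$-parabolic equation ($\gamma=0$) and the variational one ($\gamma=p-2$). We refer to Demengel \cite{Dem} for the existence theory.

For $f=0$, the H\"older continuity of $Du$ is due to Jin and Silvestre \cite{JS} and to Imbert, Jin and Silvestre \cite{IJS}. Bounded continuous sources were treated by Attouchi and Parviainen \cite{AP} for $\gamma=0$, by Attouchi \cite{A} for $\gamma\ge0$, and by Attouchi and Ruosteenoja \cite{AR} for $\gamma<0$. These works give a small, unspecified exponent.

More is known in special cases. The exponent tends to $1$ as $(p,\gamma)\to(2,0)$, by results of Andrade and Santos \cite{AS} and of Wang, Zhang and Jiang \cite{WZJ}. For $f=0$ and $\gamma>0$, Lee, Lian, Yun and Zhang \cite{LLYZ} bounded $\partial_tu$ by the Bernstein method, which reduces the spatial regularity to an elliptic problem. For $f=0$ and $\gamma=0$, Lee and Yun \cite{LY} recently obtained every exponent below that of $p$-harmonic functions. These two results do not cover the singular range $\gamma<0$. Gradient estimates in terms of integral norms of $f$ are available for $\gamma=0$ \cite{ABM}, where the equation is uniformly parabolic, and for $\gamma=p-2$ \cite{KM,ASRT}, where it has divergence form. The exponents in \cite{ASRT} are expressed through the optimal exponent of the homogeneous evolution equation. For degenerate elliptic equations with integrable data see \cite{BKO,KL}.

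Here we treat all $\gamma$ and $p$, with $f$ measured in $L^q$. There are two evident obstructions to regularity. The first comes from stationary solutions. Let $\bar\alpha=\bar\alpha(n,p)\in(0,1]$ be the supremum of those $\alpha\in(0,1)$ for which there is a constant $C$ such that
\begin{equation}\label{pharm}
[Dh]_{C^\alpha(B_{1/2})}\le C\norm{h}_{L^\infty(B_1)}\quad\text{for every bounded $p$-harmonic function $h$ in $B_1$.}
\end{equation}
The second comes from scaling. With $\gamma_+:=\max(\gamma,0)$, it leads to the exponents
\[
\alpha_q:=\frac{q-n-2}{q+(q-1)\gamma_+}\quad(n+2<q<\infty),\qquad\alpha_\infty:=\frac1{1+\gamma_+}.
\]
Note that $\alpha_q$ increases to $\alpha_\infty$ as $q\to\infty$.

We show that there is no other obstruction. Instead of approximating $u$ by solutions of the homogeneous equation, we blow up in intrinsic cylinders at points where the spatial H\"older quotient of $Du$ is almost maximal. One of two alternatives occurs.
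\begin{itemize}
\item \textbf{The slope dominates.} The deviations of $u$ from its tangent planes converge to an ancient solution of an equation with constant coefficients.
\item \textbf{The slope does not dominate.} The limit is an ancient solution of \eqref{eq} with $f=0$. We prove that it is independent of time, and hence $p$-harmonic.
\end{itemize}
In both cases the limit is affine, which contradicts its normalization. We obtain the following theorem.

\begin{theorem}\label{main}
Let $-1<\gamma<\infty$, $1<p<\infty$ and $n+2<q\le\infty$. Let $0<\alpha<\bar\alpha(n,p)$ satisfy
\[
\alpha\le\alpha_q\quad\text{if }q<\infty,\qquad\qquad\alpha<\alpha_\infty\quad\text{if }q=\infty.
\]
Let $f\in C(Q_1)$, and let $u$ be a viscosity solution of \eqref{eq} with $\norm{u}_{L^\infty(Q_1)}+\norm{f}_{L^q(Q_1)}\le M$. Then there is $C=C(n,p,\gamma,q,\alpha,M)$ such that, for all $(x,t),(y,s)\in Q_{1/2}$, we have $|Du(x,t)|\le C$,
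\begin{equation}\label{est1}
|Du(x,t)-Du(y,s)|\le C\Big(|x-y|^\alpha+|t-s|^{\frac{\alpha}{2-\alpha\gamma}}\Big)
\end{equation}
and
\begin{equation}\label{est2}
|u(x,t)-u(x,s)|\le C|t-s|^{\frac{1+\alpha}{2-\alpha\gamma}}.
\end{equation}
\end{theorem}

The continuity of $f$ is used only qualitatively. The range of $\alpha$ is optimal in the following sense.

\begin{theorem}\label{sharp}
Let $\gamma$, $p$ and $q$ be as in Theorem \ref{main}.
\begin{enumerate}[(a)]
\item If $\min(\bar\alpha,\alpha_q)<\alpha<1$, then the estimate \eqref{est1} is false, already for $t=s$.
\item If $\gamma>0$, there are a bounded $f\in C(Q_1)$ and a bounded viscosity solution $u$ of \eqref{eq} such that $Du(\cdot,0)$ is not of class $C^{\frac1{1+\gamma}}$ at the origin.
\end{enumerate}
\end{theorem}

Theorem \ref{main} improves \cite[Theorem 1.1]{A} and \cite[Theorem 1.1]{AR} both in the exponent and in the norm of $f$. The number $\bar\alpha$ is purely elliptic and does not depend on $\gamma$. It equals $1$ if $n=1$ or $p=2$. In the plane,
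\[
\bar\alpha(2,p)=\min\bigg(1,\ \frac{p+\sqrt{p^2+12(p-1)}}{6(p-1)}\bigg).
\]
This is the exponent of Iwaniec and Manfredi \cite{IM}; the uniform estimate \eqref{pharm} below it is proved in \cite{BDW,STU}. Consequently, the condition $\alpha<\bar\alpha$ can be dropped from Theorem \ref{main} in each of the following cases:
\begin{itemize}
\item $n=1$ or $p=2$;
\item $n=2$, and either $p\le2+\gamma_+$ or $\gamma\ge2$;
\item $n$ and $p$ are arbitrary, and $\gamma\ge1/\bar\alpha(n,p)-1$.
\end{itemize}
Since $\bar\alpha\to1$ as $p\to2$ (apply \cite{AS} to stationary solutions), the theorem also contains the main result of \cite{WZJ}.

For $\gamma\ge0$ and $q=\infty$, one could also approach Theorem \ref{main} by perturbing \cite{LLYZ,LY}. To our knowledge, for $\gamma<0$ the exponent is new even when $f=0$, and for $\gamma\notin\{0,p-2\}$ no gradient estimate in terms of $\norm f_{L^q}$ with $q<\infty$ was known. For example, continuous weak solutions of $\partial_tu=\Delta_pu$ are viscosity solutions \cite{JLM}, so for $n=2$ and $1<p<2$ they are $C^{1,\alpha}$ in space for every $\alpha<1$. Theorem \ref{sharp}(b) with $\gamma=p-2$ shows that the parabolic analogue of the $C^{p'}$ conjecture is false for bounded sources. We do not decide the borderline case $\alpha=\bar\alpha$, and we claim optimality of the time exponents only for $\gamma\ge0$ and $\alpha=\alpha_q$.

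Several of our tools are borrowed. The blow-up scheme goes back to Simon \cite{Si}, and the two alternatives parallel those of \cite{A}. Passing from regularity in space to regularity in time by barriers is an idea of Kruzhkov, used in \cite{JS,IJS,A}. To do this with $f\in L^q$, we use the sliding method of Savin \cite{Sa} with the $C^{1,\frac1{1+\gamma}}$ cones employed by Byun, Kim and Oh \cite{BKO} in the elliptic case; a related parabolic measure estimate appears in \cite{AJ}. The main new ingredient is the Liouville theorem, Theorem \ref{liou}. Its proof doubles the space and time variables and maximizes over a whole compact class of solutions, so that no cut-off function is needed. It may be seen as a weak Bernstein argument, in the sense of Barles \cite{Ba}, replacing the computation in \cite{LLYZ}.

Section \ref{s2} contains the definitions and the results that we quote. In Section \ref{s3} we control the oscillation in time and deduce compactness. The Liouville theorem is proved in Section \ref{s4}, Theorem \ref{main} in Section \ref{s5}, and Theorem \ref{sharp} in Section \ref{s6}. Two technical proofs are deferred to Section \ref{s7}.

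\section{Preliminaries and notations}\label{s2}

\noindent\textbf{Notations.} We write $Q_r:=B_r\times(-r^2,0]$. Cylinders contain their top, and words such as ``open'' and ``locally'' are understood relative to the cylinder. A function has a \emph{backward maximum} at $(x_0,t_0)$ if its restriction to $\{t\le t_0\}$ has a local maximum there. For $\xi\neq0$ let
\[
\A(\xi):=|\xi|^\gamma\Big(I+(p-2)\frac{\xi\otimes\xi}{|\xi|^2}\Big),
\]
so that \eqref{eq} reads $\partial_tu-\tr(\A(Du)D^2u)=f$. We set
\[
\kappa:=\frac{2+\gamma}{1+\gamma}>1,\qquad\Phi(x):=\frac{|x|^\kappa}{\kappa},\qquad K_0:=n-1+\frac{p-1}{1+\gamma}.
\]
For $x\ne0$ and $b>0$, direct computation gives
\begin{equation}\label{cone}
|D\Phi(x)|^\gamma D\Phi(x)=x,\qquad\tr\big(\A(bD\Phi)\,bD^2\Phi\big)=K_0b^{1+\gamma}.
\end{equation}

The case $q=\infty$ of Theorem \ref{main} follows from the case of large finite $q$. Except in Section \ref{s6}, we therefore fix $q\in(n+2,\infty)$ and $\alpha\in(0,\alpha_q]$. With $\beta:=1-\frac{n+2}q$ and $q':=\frac q{q-1}$, we then have
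\begin{equation}\label{alpha}
\alpha\Big(1+\frac{\gamma_+}{q'}\Big)\le\beta,\qquad\alpha(1+\gamma_+)<1.
\end{equation}

\medskip
\noindent\textbf{Definition of solutions.} We use the notion of solution from \cite{Dem,A,AR}. As usual, it does not change if the test functions are required to be $C^2$.

\begin{definition}\label{visc}
A function $u\in C(Q_1)$ is a viscosity subsolution of \eqref{eq} if the following two conditions hold at each $(x_0,t_0)\in Q_1$ with $t_0<0$.
\begin{enumerate}[(i)]
\item If $\varphi\in C^{2,1}$, $u-\varphi$ has a local maximum at $(x_0,t_0)$ and $D\varphi(x_0,t_0)\ne0$, then $\partial_t\varphi-\tr(\A(D\varphi)D^2\varphi)\le f$ at $(x_0,t_0)$.
\item Let $I\ni t_0$ be an open interval and $\psi\in C^1(I)$. If $u(x_0,\cdot)-\psi$ attains its maximum over $I$ at $t_0$, and $x\mapsto\sup_I(u(x,\cdot)-\psi)$ is constant near $x_0$, then $\psi'(t_0)\le f(x_0,t_0)$.
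\end{enumerate}
It is a viscosity solution if, in addition, $-u$ is a subsolution with source $-f$.
\end{definition}

\noindent\textbf{Known regularity results.} We use the following theorem only qualitatively.

\begin{theorem}[{\cite[Theorem 1.1]{A}, \cite[Theorem 1.1]{AR}}]\label{known}
There is $\sigma_0=\sigma_0(n,p,\gamma)>0$ such that every viscosity solution of \eqref{eq} with $f\in C(Q_1)$ has a spatial gradient that is locally $\sigma_0$-H\"older continuous in $Q_1$.
\end{theorem}

From now on,
\[
\sigma:=\min(\sigma_0,\alpha),\qquad\omega(r):=r^\alpha+r^\sigma.
\]
We also need the maximum principle of Krylov and the interior $L^q$ and Schauder estimates for linear equations; see \cite{Li}.

\begin{theorem}\label{lin}
Let $Q\subset Q_1$ be a cylinder, and let $A(x,t)$ be a continuous symmetric matrix with eigenvalues in $[\Lambda^{-1},\Lambda]$. Let $w\in W^{2,1}_{q,\rm loc}(Q)\cap C(\ol Q)$ solve $\partial_tw-\tr(AD^2w)=g$ a.e. Let $Q'\subset Q$ be a cylinder at positive distance from the parabolic boundary $\partial_pQ$.
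\begin{enumerate}[(a)]
\item $\sup_Qw\le\sup_{\partial_pQ}w+C(n,\Lambda)\norm{g_+}_{L^{n+1}(Q)}$.
\item The norms of $w$ in $W^{2,1}_q(Q')$ and in $C^{1+\beta,\frac{1+\beta}2}(Q')$ are at most $C(\norm w_{L^\infty(Q)}+\norm g_{L^q(Q)})$. Here $C$ depends on $A$ only through $\Lambda$ and a scale below which the oscillation of $A$ is at most a certain $\eps_0(n,q,\Lambda)>0$.
\item If $g=0$ and $A$ is H\"older continuous, then $w\in C^{2,1}(Q)$ and $\norm w_{C^{2,1}(Q')}\le C\norm w_{L^\infty(Q)}$, where $C$ depends also on the H\"older norm of $A$.
\end{enumerate}
\end{theorem}

Our blow-up limits arise from sources that tend to zero only in $L^q$. It is convenient to isolate the properties that survive such limits.

\begin{definition}\label{reg}
Let $Q$ be a cylinder, possibly unbounded, and $f\in C(Q)$. We call $u\in C(Q)$ a regular solution with source $f$ if:
\begin{enumerate}
\item[(R1)] $Du$ exists and is locally H\"older continuous in $Q$;
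\item[(R2)] in the open set $\{Du\neq0\}$, $u$ belongs to $W^{2,1}_{q,\rm loc}$ and solves the equation a.e.;
\item[(R3)] if $b>0$, $c\in\R$, $y\in\R^n$ and $\pm u(x,t)-b\Phi(x-y)-ct$ has a backward maximum at $(x_0,t_0)\in Q$, then $c\le K_0b^{1+\gamma}\pm f(x_0,t_0)$.
\end{enumerate}
\end{definition}

By Theorem \ref{lin}(c), a regular solution with source $0$ is $C^{2,1}$ in $\{Du\ne0\}$. The next lemma is proved in Section \ref{s7}.

\begin{lemma}\label{viscreg}
Every viscosity solution of \eqref{eq} with $f\in C(Q_1)$ is a regular solution.
\end{lemma}

\noindent\textbf{Scaling.} Let $u$ be a regular solution with source $f$, and let $r,\lambda>0$. Then
\begin{equation}\label{scale}
u^{r,\lambda}(x,t):=\frac{u(x_0+rx,\,t_0+r^2\lambda^{-\gamma}t)-u(x_0,t_0)}{r\lambda}
\end{equation}
is a regular solution with source $f^{r,\lambda}(x,t):=r\lambda^{-1-\gamma}f(x_0+rx,t_0+r^2\lambda^{-\gamma}t)$. On corresponding domains,
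\begin{equation}\label{scalef}
\|f^{r,\lambda}\|_{L^q}=r^\beta\lambda^{-1-\gamma/q'}\norm f_{L^q}.
\end{equation}

\section{Oscillation in time and compactness of deviations from planes}\label{s3}

Barriers alone give no information when $f$ is controlled only in $L^q$. Our substitute is the following averaged comparison with cones, whose proof is given in Section \ref{s7}.

\begin{lemma}\label{abp}
Let $B,E\subset\R^n$ be open balls, $b>0$, and let $u$ be a regular solution with source $f$ in a cylinder containing $\ol B\times[t_1,t_2]$. Assume that for $y\in E$ and $t\in[t_1,t_2]$ the maximum
\[
U(y,t):=\max_{x\in\ol B}\big(u(x,t)-b\Phi(x-y)\big)
\]
is attained only in $B$. Then, with $C=C(n,p,\gamma)$,
\[
\int_E\big(U(y,t_2)-U(y,t_1)-K_0b^{1+\gamma}(t_2-t_1)\big)\,dy\le\int_{t_1}^{t_2}\!\!\int_B\Big(|f|+\frac{C|f|^{n+1}}{b^{n(1+\gamma)}}\Big)\,dx\,dt.
\]
\end{lemma}

We deduce that the spatial oscillation of $Du$ controls the oscillation in time, uniformly with respect to the slope.

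\begin{lemma}\label{time}
There are $c_1\in(0,1)$ and $C_1$, depending only on $n,p,\gamma,q$, with the following property. Let $u$ be a regular solution with source $f$ in a cylinder containing $Z:=\ol B_r(x_0)\times[t_0-\tau,t_0]$. Let $m>0$ and $\lambda:=m+|Du(x_0,t_0)|$. Assume that $|Du(x,t)-Du(x_0,t)|\le m$ in $Z$ and that
\begin{equation}\label{timehyp}
\tau\le c_1r^2\lambda^{-\gamma},\qquad r^\beta\lambda^{-\gamma/q'}\norm f_{L^q(Z)}\le c_1m.
\end{equation}
Then for all $(x,t)\in Z$,
\[
|u(x_0,t)-u(x_0,t_0)|\le C_1rm,\qquad|Du(x,t)-Du(x_0,t_0)|\le C_1m.
\]
\end{lemma}

\begin{proof}
By \eqref{scale} and \eqref{scalef} we may assume that $(x_0,t_0)=(0,0)$ and $r=\lambda=1$. Then $m\le1$, the vector $\xi:=Du(0,0)$ has length $1-m$, $\tau\le c_1$, and $\norm f_{L^q(Z)}\le c_1m$. Since $|Du(\cdot,0)|\le1$ in $\ol B_1$, there is a largest $\tau'\in(0,\tau]$ such that $|Du|\le4$ in $Z':=\ol B_1\times[-\tau',0]$. Set
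\[
\Theta:=\max\big\{|u(x,t)-u(x,s)|:\ x\in\ol B_{1/2},\ s,t\in[-\tau',0]\big\}.
\]
For every unit vector $e$ we have $|u(e/2,t)-u(0,t)-Du(0,t)\cdot e/2|\le m/2$. Comparing the times $t$ and $0$ gives $|Du(0,t)-\xi|\le2m+4\Theta$. Hence
\begin{equation}\label{N}
|Du-\xi|\le N:=3m+4\Theta\quad\text{in }Z'.
\end{equation}
It suffices to prove that $\tau'=\tau$ and $\Theta\le Cm$.

\medskip\noindent\textbf{Step 1.} Let $\rho\in(0,1/4)$ and $b:=4\kappa\rho^{1-\kappa}$. Given $x\in\ol B_{1/2}$, we apply Lemma \ref{abp} with $B=B_1$, $E=B_\rho(x)$ and $-\tau'\le t_1<t_2\le0$. If $U(y,t)$ is attained at $x'$, then $b\Phi(x'-y)\le4|x'-y|$, that is, $|x'-y|\le\rho$. Thus $x'\in B_1$ and $|U(y,t)-u(x,t)|\le8\rho$ for $y\in E$. The lemma, applied to $u$ and to $-u$, yields
\[
\Theta\le16\rho+C(\rho)c_1.
\]
Choosing first $\rho$ and then $c_1$ small, we get $\Theta\le1/32$. By \eqref{N}, $|Du|\le1+2m+1/8<4$ in $Z'$, and so $\tau'=\tau$. If $m\ge1/16$, we are done.

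\medskip\noindent\textbf{Step 2.} Let $m<1/16$. Then \eqref{N} gives $1/2\le|Du|\le4$ in $Z$. By (R2), $w:=u-\xi\cdot x$ solves a linear uniformly parabolic equation with matrix $\A(Du)$ and source $f$, and $|Dw|\le N$. Fix $x\in\ol B_{1/2}$ and $s\in[-\tau,0)$. For a large structural constant $C$, the function
\[
\frac N{16}+4(N+\Theta)\big(|x'-x|^2+C(t-s)\big)
\]
of $(x',t)$ is a supersolution of the homogeneous linear equation. It dominates $|w(x',t)-w(x,s)|$ on the parabolic boundary of $B_{1/2}(x)\times(s,0]$. Indeed, this difference is at most $N|x'-x|$ on the bottom and at most $N/2+\Theta$ on the side. Theorem \ref{lin}(a), evaluated at $x'=x$, gives
\[
\Theta\le\frac N{16}+Cc_1(N+\Theta)+Cm\le\Big(\frac14+Cc_1\Big)\Theta+Cm.
\]
For small $c_1$ we conclude that $\Theta\le Cm$.
\end{proof}

\begin{lemma}[Compactness]\label{comp}
Let $v_k$ be regular solutions with sources $g_k$ in $Q_{R_k}$, where $R_k\to\infty$. Suppose that $v_k(0,0)=0$, $\xi_k:=Dv_k(0,0)\to\xi$ and $0<\mu_k\to\mu<\infty$, with $\mu+|\xi|>0$. Assume that
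\[
|Dv_k(x,t)-Dv_k(y,t)|\le\mu_k\,\omega(|x-y|)\ \text{ in }Q_{R_k},\qquad\mu_k^{-1}\norm{g_k}_{L^q(Q_{R_k})}\to0.
\]
Set $w_k:=(v_k-\xi_k\cdot x)/\mu_k$. Then, along a subsequence, $w_k\to w$ and $Dw_k\to Dw$ locally uniformly in $\R^n\times(-\infty,0]$. Moreover:
\begin{enumerate}[(a)]
\item if $\mu=0$, then $\partial_tw=\tr(\A(\xi)D^2w)$;
\item if $\mu>0$, then $v:=\xi\cdot x+\mu w$ is a regular solution with source $0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1: convergence.} Fix $R\ge1$. We apply Lemma \ref{time} to $v_k$ at the origin with $r=R$ and $m=\mu_k\omega(R)$. Here $c\le\lambda\le CR^\alpha$, with constants independent of $k$ and $R$. By \eqref{alpha}, $R^2\lambda^{-\gamma}\ge cR^{2-\alpha\gamma_+}\ge cR$. So \eqref{timehyp} holds with $\tau=cR$ for large $k$, and $|w_k|+|Dw_k|\le CR\,\omega(R)$ in $B_R\times[-cR,0]$. Thus $w_k$ and $Dw_k$ are locally bounded.

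Now let $(x,t)$ range over a compact set, and fix $r\in(0,1]$. We apply Lemma \ref{time} at $(x,t)$ with $m=\mu_k\omega(r)$. The bound just proved gives $c\le\mu_k+|Dv_k(x,t)|\le C$. Since $\omega(r)\ge r$, we get $cr\le\lambda\le C$, and so $\lambda^{-\gamma}\ge cr$. Hence, for $k\ge k(r)$,
\[
|w_k(x,t)-w_k(x,s)|+|Dw_k(x,t)-Dw_k(x,s)|\le C\omega(r)\quad\text{if }0\le t-s\le cr^3,
\]
with $c,C$ independent of $r$. The Arzel\`a--Ascoli theorem gives the convergence, and $Dw$ is locally H\"older continuous.

\medskip\noindent\textbf{Step 2: the equation.} Let $v:=\xi\cdot x+\mu w$ in both cases. Near a point where $Dv\ne0$, the matrices $\A(Dv_k)$ converge uniformly to $\A(Dv)$, and
\[
\partial_tw_k-\tr(\A(Dv_k)D^2w_k)=g_k/\mu_k\to0\quad\text{in }L^q.
\]
By Theorem \ref{lin}(b), $w_k\to w$ weakly in $W^{2,1}_q$ near that point, and $\partial_tw=\tr(\A(Dv)D^2w)$ there. This proves (a), as well as (R1) and (R2) in (b).

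\medskip\noindent\textbf{Step 3: property (R3).} By symmetry we consider only the plus sign. Let $v-b\Phi(x-y)-ct$ have a backward maximum at $(x_0,t_0)$. If $x_0\ne y$, then $Dv(x_0,t_0)\ne0$, so $v$ is a classical solution near this point, and $c\le K_0b^{1+\gamma}$ by \eqref{cone}. If $x_0=y$, choose a ball $B$ centered at $x_0$ and $t_1<t_0$ such that
\begin{equation}\label{touch}
v(x,t)\le v(x_0,t_0)+b\Phi(x-x_0)-c(t_0-t)\quad\text{in }\ol B\times[t_1,t_0].
\end{equation}
Let $b'>b$. Then $x_0$ is the only maximum point of $v(\cdot,t_0)-b'\Phi(\cdot-x_0)$ in $\ol B$. Hence Lemma \ref{abp} applies to $v_k$ and $b'$ on $[t_1,t_0]$, provided that $t_1$ is close to $t_0$, $E$ is a small ball centered at $x_0$, and $k$ is large. Let $k\to\infty$, divide by $|E|$, and shrink $E$ to its center. For $V(t):=\max_{\ol B}(v(\cdot,t)-b'\Phi(\cdot-x_0))$ we obtain
\[
V(t_0)-V(t_1)\le K_0(b')^{1+\gamma}(t_0-t_1).
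\]
By \eqref{touch}, the left side is at least $c(t_0-t_1)$. It remains to let $b'\to b$.
\end{proof}

\section{A Liouville theorem for ancient solutions}\label{s4}

Fix $\mu>0$. Let $\K$ be the class of regular solutions $v$ with source $0$ in $\R^n\times(-\infty,0]$ such that
\begin{equation}\label{class}
|Dv(x,t)-Dv(y,t)|\le\mu\,\omega(|x-y|)\quad\text{for all }x,y\in\R^n,\ t\le0.
\end{equation}
This class is invariant under $v\mapsto-v$, addition of constants, translations in space and backward translations in time. Since $\omega(Rr)\le R^\alpha\omega(r)$ for $R\ge1$, it is also invariant under
\begin{equation}\label{down}
v\mapsto R^{-1-\alpha}v(Rx,R^{2-\alpha\gamma}t),\qquad R\ge1.
\end{equation}
By Lemma \ref{comp} with $\mu_k=\mu$ and $g_k=0$, each set
\[
\K_\Lambda:=\{v\in\K:\ v(0,0)=0,\ |Dv(0,0)|\le\Lambda\}
\]
is compact with respect to locally uniform convergence of $v$ and $Dv$.

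We first show that difference quotients in time are small if either the slope or the time step is large. Recall that $\alpha(1+\gamma)<1$.

\begin{lemma}\label{far}
There is a constant $C$ such that for all $v\in\K$ and $h\ge0$,
\[
|v(0,0)-v(0,-h)|\le CR^{\alpha(1+\gamma)-1}h\quad\text{whenever}\quad R:=\max\Big(|Dv(0,0)|^{\frac1\alpha},\,h^{\frac1{2-\alpha\gamma}}\Big)\ge1.
\]
\end{lemma}

\begin{proof}
By \eqref{down} we may assume that $R=1$ and $v\in\K_1$. By compactness, $|v(0,-h)|\le C$ for $h\le1$. This settles the case $h=1$. If $h<1$, then $|Dv(0,0)|=1$. The gradients of the functions in $\K_1$ are locally equicontinuous, so $1/2\le|Dv|\le2$ in $Q_{3\rho}$ for some $\rho>0$ independent of $v$. Theorem \ref{lin}(b) gives a uniform H\"older bound for $Dv$ in $Q_{2\rho}$, and then Theorem \ref{lin}(c) gives $|\partial_tv|\le C$ in $Q_\rho$. This proves the claim for $h<\rho^2$. For $h\ge\rho^2$ it follows from $|v(0,-h)|\le C$.
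\end{proof}

\begin{theorem}\label{liou}
Every $v\in\K$ is independent of time and $p$-harmonic in $\R^n$. If $\alpha<\bar\alpha(n,p)$, then $v$ is affine.
\end{theorem}

\begin{proof}
Suppose that some element of $\K$ depends on time. By the invariances of $\K$, there are $v_0\in\K$ with $v_0(0,0)=0$ and $h_0,\delta>0$ such that
\[
J_0:=v_0(0,0)-v_0(0,-h_0)-\delta h_0>0.
\]
By Lemma \ref{far}, there are $\Lambda,T\ge1$ such that for all $v\in\K$ and $h\ge 0$,
\begin{equation}\label{bdry}
v(0,0)-v(0,-h)-\delta h\le0\qquad\text{if }|Dv(0,0)|\ge\Lambda\ \text{ or }\ h\ge T.
\end{equation}
In particular, $v_0\in\K_\Lambda$ and $h_0<T$.

\medskip\noindent\textbf{Step 1: an extremal solution.} For $j\ge1$, let $(v_j,y_j,h_j)$ maximize the continuous functional
\[
J(v,y,h):=v(0,0)-v(y,-h)-\delta h-j|y|^{\kappa+1}
\]
over the compact set $\K_\Lambda\times\ol B_1\times[0,T]$. The maximum is at least $J_0$. Since $\K_\Lambda$ is locally bounded, $y_j\to0$. By equicontinuity,
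\[
v_j(0,0)-v_j(0,-h_j)-\delta h_j\ge J_0/2
\]
for large $j$. Fix such a $j$ with $|y_j|<1$, and write $(v,\bar y,\bar h)$ for the maximizer. Then $\bar h>0$, and \eqref{bdry} gives $\bar h<T$ and $|Dv(0,0)|<\Lambda$.

For $(x,t)$ close to the origin with $t\le0$, the translate $v(x+\cdot,t+\cdot)-v(x,t)$ therefore belongs to $\K_\Lambda$. Evaluating $J$ at this translate and at $(y-x,t-s)$, we see that
\begin{equation}\label{double}
v(x,t)-v(y,s)-\delta(t-s)-j|x-y|^{\kappa+1},
\end{equation}
restricted to $t\le0$, has a local maximum at $(x,t,y,s)=(0,0,\bar y,-\bar h)$.

\medskip\noindent\textbf{Step 2: the contradiction.} Suppose that $\bar y=0$. Then $v(x,t)-b\Phi(x)-\delta t$ has a backward maximum at the origin for every $b>0$. By (R3), $\delta\le K_0b^{1+\gamma}$ for every $b>0$, which is impossible.

Hence $\bar y\ne0$, and $Dv(0,0)=Dv(\bar y,-\bar h)=:\xi\ne0$. So $v$ is a classical solution near both points. Let $X:=D^2v(0,0)$ and $Y:=D^2v(\bar y,-\bar h)$. Differentiating \eqref{double} in $t$ and in $s$ gives
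\begin{equation}\label{traces}
\tr(\A(\xi)X)=\partial_tv(0,0)\ge\delta=\partial_tv(\bar y,-\bar h)=\tr(\A(\xi)Y).
\end{equation}
The second order condition in $(x,y)$ gives a constant $C$ such that
\begin{equation}\label{matrix}
\langle X\zeta,\zeta\rangle-\langle Y\eta,\eta\rangle\le C|\zeta-\eta|^2\quad\text{for all }\zeta,\eta\in\R^n.
\end{equation}
Taking $\zeta=\eta$, we get $X\le Y$. As $\A(\xi)$ is positive definite, \eqref{traces} forces $X=Y$. Now take $\zeta=(1+\eps)\eta$ in \eqref{matrix}:
\[
(2\eps+\eps^2)\langle X\eta,\eta\rangle\le C\eps^2|\eta|^2.
\]
Dividing by $\eps$ and letting $\eps\downarrow0$, we find $X\le0$. This contradicts $\tr(\A(\xi)X)\ge\delta$.

\medskip\noindent\textbf{Step 3: conclusion.} Every $v\in\K$ is thus a $C^1$ function of $x$ alone, and $\Delta_pv=0$ classically in $\{Dv\neq0\}$. It therefore satisfies the viscosity inequalities for $\Delta_pv=0$ for all test functions with nonzero gradient at the touching point. By the equivalence theorem of Juutinen, Lindqvist and Manfredi \cite{JLM}, such a function is $p$-harmonic.

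If $\alpha<\bar\alpha$, choose $\alpha'>\alpha$ for which \eqref{pharm} holds. By \eqref{class}, $|v|\le CR^{1+\alpha}$ in $B_R$ for $R\ge1$. Hence $[Dv]_{C^{\alpha'}(B_{R/2})}\le CR^{\alpha-\alpha'}\to0$ as $R\to\infty$.
\end{proof}

\section{The two alternatives and proof of the main theorem}\label{s5}

In this section $\alpha<\bar\alpha$, and constants depend only on $n,p,\gamma,q,\alpha,M$. We begin with the estimate in space.

\begin{lemma}\label{space}
Under the assumptions of Theorem \ref{main}, there is a constant $L$ such that $|Du|\le L$ and $|Du(x,t)-Du(y,t)|\le L|x-y|^\alpha$ in $Q_{3/4}$.
\end{lemma}

\begin{proof}
For $\eps\in(0,1]$ let $\omega_\eps(r):=r^\alpha+\eps r^\sigma$, and set
\[
S(\rho):=\sup_{\substack{(x,t),(y,t)\in Q_\rho\\x\ne y}}\frac{|Du(x,t)-Du(y,t)|}{\omega_\eps(|x-y|)},\qquad N:=\sup_{\frac12\le\rho<\frac78}\Big(\frac78-\rho\Big)^2S(\rho).
\]
By Theorem \ref{known}, $N<\infty$. We claim that $N\le C$, independently of $\eps$. Letting $\eps\to0$ then gives the H\"older estimate in $Q_{13/16}$, and the bound on $|Du|$ follows by interpolation.

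If the claim fails, there are $u_k,f_k$ as in Theorem \ref{main} and $\eps_k\in(0,1]$ for which $N_k\to\infty$. We write $\omega_k:=\omega_{\eps_k}$ and take $k$ large.

\medskip\noindent\textbf{Step 1: choice of points and scales.} Choose $\rho_k\in[\frac12,\frac78)$ such that $S_k:=S(\rho_k)$ and $d_k:=\frac12(\frac78-\rho_k)$ satisfy $4d_k^2S_k\ge N_k/2$. Then
\begin{equation}\label{doubling}
d_k^2S_k\to\infty,\qquad S(\rho_k+d_k)\le8S_k.
\end{equation}
Choose distinct points $(x_k,t_k),(y_k,t_k)\in Q_{\rho_k}$ such that, with $r_k:=|x_k-y_k|$,
\begin{equation}\label{mk}
m_k:=|Du_k(x_k,t_k)-Du_k(y_k,t_k)|\ge\tfrac12S_k\omega_k(r_k)\ge\tfrac12S_kr_k^\alpha.
\end{equation}
Let $\lambda_k:=m_k+|Du_k(x_k,t_k)|$. Taylor's formula and \eqref{doubling} give
\begin{equation}\label{interp}
|Du_k|\le\frac{2M}r+8S_k\omega_k(r)\quad\text{in }Q_{\rho_k},\quad\text{for }0<r\le d_k.
\end{equation}
Taking $r=d_k$, we get $\lambda_k\le CS_k$. Next take $r=\min(\theta r_k,d_k)$, where $\theta^\sigma=1/64$. The last term in \eqref{interp} is then at most $8\theta^\sigma S_k\omega_k(r_k)\le m_k/4$. Hence $m_k\le4M/r+m_k/2$, and therefore
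\[
\tfrac12S_kr_k^\alpha\le m_k\le\lambda_k\le\frac C{\min(r_k,d_k)}.
\]
If $r_k\ge d_k$, this gives $d_k^2S_k\le C$, contrary to \eqref{doubling}. So $r_k<d_k$ and $r_k^2S_k\le C$. It follows that
\[
r_k/d_k\to0,\qquad r_k^\alpha\le\lambda_k\le C/r_k.
\]
These bounds imply $r_k^2\lambda_k^{-\gamma}\le Cr_k=o(d_k)$. Indeed, for $\gamma\ge0$ we use the lower bound and $\alpha\gamma<1$, and for $\gamma<0$ the upper bound and $|\gamma|<1$.

\medskip\noindent\textbf{Step 2: rescaling.} Let $v_k:=u_k^{r_k,\lambda_k}$, centered at $(x_k,t_k)$, and let $g_k$ be its source. Set $\mu_k:=16m_k/\lambda_k$, so that $\mu_k/16+|Dv_k(0,0)|=1$. The cylinder $B_{d_k}(x_k)\times(t_k-d_k,t_k]$ lies in $Q_{\rho_k+d_k}$, and $\omega_k(r_ks)\le\omega_k(r_k)\omega(s)$ for $s>0$. By Step 1, there are $R_k\to\infty$ such that
\[
|Dv_k(x,t)-Dv_k(y,t)|\le\mu_k\,\omega(|x-y|)\quad\text{in }Q_{R_k}.
\]
By \eqref{scalef}, \eqref{mk} and \eqref{alpha},
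\[
\frac{\norm{g_k}_{L^q}}{\mu_k}\le\frac{Mr_k^\beta\lambda_k^{-\gamma/q'}}{m_k}\le
\begin{cases}
CS_k^{-1-\gamma/q'}&\text{if }\gamma\ge0,\text{ since }\lambda_k\ge m_k,\\[2pt]
CS_k^{-1+|\gamma|/q'}&\text{if }\gamma<0,\text{ since }\lambda_k\le CS_k.
\end{cases}
\]
In both cases this tends to $0$. So Lemma \ref{comp} applies along a subsequence, and we may also assume that $(y_k-x_k)/r_k\to e$. The limit $w$ satisfies $|Dw(x,t)-Dw(y,t)|\le\omega(|x-y|)$ and
\begin{equation}\label{nontriv}
|Dw(e,0)-Dw(0,0)|=1/16.
\end{equation}

\medskip\noindent\textbf{First case: $\mu=0$.} For $z\in\R^n$, the function $Dw(x+z,t)-Dw(x,t)$ is a bounded ancient solution of a parabolic equation with constant coefficients. It is therefore a constant $a(z)$. For every integer $j\ge1$ we have $j|a(z)|=|a(jz)|\le\omega(j|z|)$. Since $\omega$ grows sublinearly, $a(z)=0$. This contradicts \eqref{nontriv}.

\medskip\noindent\textbf{Second case: $\mu>0$.} Now $\xi\cdot x+\mu w$ belongs to $\K$. By Theorem \ref{liou} it is affine, which again contradicts \eqref{nontriv}.
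\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Only the estimates in time remain. Let $(x_0,t_0)$ and $(x_0,t_0-h)$ lie in $Q_{1/2}$, with $h>0$. Set $\lambda_0:=|Du(x_0,t_0)|$ and $\varrho:=h^{1/(2-\alpha\gamma)}$. We must show that
\begin{equation}\label{goal}
|u(x_0,t_0-h)-u(x_0,t_0)|\le C\varrho^{1+\alpha},\qquad|Du(x_0,t_0-h)-Du(x_0,t_0)|\le C\varrho^\alpha.
\end{equation}
For $r\le1/8$, we use Lemma \ref{time} with $m=Lr^\alpha$ and $\lambda=m+\lambda_0\le2L$, where we may assume $L\ge1$. By \eqref{alpha}, the quantity $r^\beta\lambda^{-\gamma/q'}M/m$ is at most $M/L$ if $\gamma\ge0$, and at most $(2L)^{|\gamma|}M/L$ if $\gamma<0$. After enlarging $L$, the second condition in \eqref{timehyp} holds. Thus
\begin{equation}\label{osc}
|u(x_0,t)-u(x_0,t_0)|\le Cr^{1+\alpha},\qquad|Du(x,t)-Du(x_0,t_0)|\le Cr^\alpha
\end{equation}
whenever $|x-x_0|\le r\le1/8$ and $0\le t_0-t\le\min\big(\frac14,\,c_1r^2(Lr^\alpha+\lambda_0)^{-\gamma}\big)$. Let $H$ be a large constant, fixed below.

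\medskip\noindent\textbf{First case: $\gamma\le0$ or $\lambda_0\le H\varrho^\alpha$.} For $r\ge\varrho$ we have $c_1r^2(Lr^\alpha+\lambda_0)^{-\gamma}\ge cr^{2-\alpha\gamma}$. So \eqref{goal} follows from \eqref{osc} with $r=C\varrho$, unless $C\varrho>1/8$. In that case \eqref{goal} follows from the bounds on $u$ and $Du$.

\medskip\noindent\textbf{Second case: $\gamma>0$ and $\lambda_0>H\varrho^\alpha$.} Let $R:=\theta\lambda_0^{1/\alpha}$, where the constant $\theta$ is so small that $R\le1/8$ and $LR^\alpha\le\lambda_0$. Let $\tilde u:=u^{R,\lambda_0}$. Its time scale is
\[
T:=R^2\lambda_0^{-\gamma}=\theta^2\lambda_0^{(2-\alpha\gamma)/\alpha},
\]
and we may assume that $T\le1/4$. Set $c_2:=2^{-\gamma}c_1$. By \eqref{osc}, $|\tilde u|\le C$ and $|D\tilde u-D\tilde u(0,0)|\le C\theta^\alpha$ in $B_1\times(-c_2,0]$, while $|D\tilde u(0,0)|=1$. We fix $\theta$ so small that $\A(D\tilde u)$ is uniformly elliptic there, with oscillation at most $\eps_0$. By \eqref{scalef}, \eqref{alpha} and $\lambda_0\le L$, the source of $\tilde u$ is bounded in $L^q$. Finally, we fix $H$ so large that $h/T<c_2/2$. Theorem \ref{lin}(b) shows that the two differences in \eqref{goal} are bounded, respectively, by
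\[
CR\lambda_0\Big(\frac hT\Big)^{\frac{1+\beta}2}\le CT^{\frac{1+\alpha}{2-\alpha\gamma}}\Big(\frac hT\Big)^{\frac{1+\beta}2}\qquad\text{and}\qquad C\lambda_0\Big(\frac hT\Big)^{\frac\beta2}\le CT^{\frac\alpha{2-\alpha\gamma}}\Big(\frac hT\Big)^{\frac\beta2}.
\]
As $h\le T$, it remains to check that
\[
\frac{1+\alpha}{2-\alpha\gamma}\le\frac{1+\beta}2,\qquad\frac\alpha{2-\alpha\gamma}\le\frac\beta2.
\]
The first inequality is equivalent to $\alpha(1+\gamma\frac{1+\beta}2)\le\beta$. This follows from \eqref{alpha}, because $\frac{1+\beta}2\le\frac1{q'}$. The second follows from the first, because $\frac1{2-\alpha\gamma}\ge\frac12$.
\end{proof}

\begin{remark}
For $\gamma\ge0$ the spatial estimate is linear in the data. Indeed, let $\lambda:=1+\norm u_{L^\infty(Q_1)}+\norm f_{L^q(Q_1)}$ and apply Theorem \ref{main} to $u^{1/2,\lambda}$, centered at the points of $Q_{1/2}$. This gives $|Du(x,t)-Du(y,t)|\le C(n,p,\gamma,q,\alpha)\,\lambda\,|x-y|^\alpha$ in $Q_{1/2}$.
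\end{remark}

\section{Optimality of the exponents}\label{s6}

We will use the following observation. If $u$ is differentiable in $x$, the situation of Definition \ref{visc}(i) can occur only where $Du\ne0$, and that of Definition \ref{visc}(ii) only where $Du=0$.

\begin{proof}[Proof of Theorem \ref{sharp}(a)]
Every $p$-harmonic function is a stationary solution with $f=0$, and so is each multiple of it. Hence \eqref{est1} implies \eqref{pharm}, and $\alpha\le\bar\alpha$ is necessary.

Next fix $\zeta\in C_c^\infty(B_1\times(-1,1))$ with $|D\zeta|\le1/2$ and $\zeta(\cdot,0)\not\equiv0$. For $r\in(0,1)$ let
\[
u_r(x,t):=\begin{cases}
r^{1+\alpha_q}\,\zeta\big(x/r,\,t/r^{2-\alpha_q\gamma}\big)&\text{if }\gamma>0,\\
x_1+r^{1+\alpha_q}\,\zeta\big(x/r,\,t/r^2\big)&\text{if }\gamma\le0.
\end{cases}
\]
Let $f_r:=\partial_tu_r-|Du_r|^\gamma\Delta_p^Nu_r$, where the last term is set to $0$ at critical points. Critical points occur only if $\gamma>0$, so $f_r$ is continuous and $u_r$ is a viscosity solution. If $\gamma>0$, then $\norm{f_r}_{L^q(Q_1)}$ is independent of $r$ by \eqref{scalef}, where $\beta=q'=1$ if $q=\infty$. If $\gamma\le0$, then $f_r$ vanishes outside $Q_r$ and $|f_r|\le Cr^{-(n+2)/q}$. In both cases $\norm{u_r}_{L^\infty}+\norm{f_r}_{L^q}$ is bounded. However, $[Du_r(\cdot,0)]_{C^\alpha(B_{1/2})}\ge cr^{\alpha_q-\alpha}\to\infty$ as $r\to0$ if $\alpha>\alpha_q$.
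\end{proof}

For $\gamma\ge0$ and $\alpha=\alpha_q$, the same functions show that the time exponents in \eqref{est1} and \eqref{est2} cannot be increased.

\begin{proof}[Proof of Theorem \ref{sharp}(b)]
By \eqref{cone}, $b\Phi(x)+K_0b^{1+\gamma}t$ solves the homogeneous equation for every constant $b>0$. We let $b$ diverge slowly at the origin. For $0\le z<1$ and $-1<t\le0$ with $d:=z-t>0$, set
\[
\ell:=\ell_0-\log d,\qquad b:=\ell^{\frac1{2(1+\gamma)}},\qquad\Psi(z,t):=bz+K_0b^{1+\gamma}t,
\]
where $\ell_0\ge2$ is large. For $i=1,2$, the derivatives of order $i$ of $b$ and of $b^{1+\gamma}=\sqrt\ell$ are $O(\ell^{-1/2}d^{-i})$. Since $z,|t|\le d$, we get
\[
\Psi_z=b+O(\ell^{-1/2}),\qquad\Psi_t=K_0b^{1+\gamma}+O(\ell^{-1/2}),\qquad z\Psi_{zz}=O(\ell^{-1/2}).
\]
In particular, $1/2\le b/2\le\Psi_z\le2b$ if $\ell_0$ is large.

Let $u(x,t):=\Psi(\Phi(x),t)$ and $u(0,0):=0$. This function is bounded and continuous, and $Du=\Psi_zD\Phi$ vanishes exactly on $\{x=0\}$. By \eqref{cone} and the identity $|D\Phi|^{2+\gamma}=\kappa\Phi$, it solves \eqref{eq} classically in $\{x\ne0\}$ with
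\[
f:=\Big(\Psi_t-K_0\Psi_z^{1+\gamma}-(p-1)\kappa\,\Psi_z^\gamma\,z\Psi_{zz}\Big)\Big|_{z=\Phi(x)}=O(b^\gamma\ell^{-1/2})=O(1/b).
\]
With $f(0,0):=0$, this formula defines a bounded continuous function in $Q_1$.

At points with $x_0=0$, Definition \ref{visc} imposes no condition. Indeed, $Du=0$ there, and $u(x,t)\ge u(0,t)+\Phi(x)/2$, so that $\sup_I(\pm u(x,\cdot)-\psi)$ is not constant near $x=0$. Thus $u$ is a viscosity solution. Finally, $Du(0,0)=0$ and
\[
|Du(x,0)|\ge c\,|x|^{\frac1{1+\gamma}}\Big(\log\frac1{|x|}\Big)^{\frac1{2(1+\gamma)}}.\qedhere
\]
\end{proof}

\section{Proofs of the technical lemmas}\label{s7}

\subsection{Viscosity solutions are regular solutions}

\begin{proof}[Proof of Lemma \ref{viscreg}]
Property (R1) is Theorem \ref{known}.

\medskip\noindent\textbf{Property (R2).} Let $Q$ be a cylinder over a ball, with $\ol Q\subset\{Du\neq0\}$. The matrix $A:=\A(Du)$ is H\"older continuous and uniformly elliptic in $\ol Q$. Take smooth functions $f_j\to f$ uniformly in $\ol Q$, and let $u_j\in C^{2,1}(Q)\cap C(\ol Q)$ solve
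\[
\partial_tu_j-\tr(AD^2u_j)=f_j\ \text{ in }Q,\qquad u_j=u\ \text{ on }\partial_pQ.
\]
Let $\psi(t)$ satisfy $\psi'>\norm{f-f_j}_{L^\infty(Q)}$. Then $\pm(u-u_j)-\psi$ has no interior local maximum. Indeed, at such a point $Du_j=Du\ne0$, and Definition \ref{visc}(i) would give $\psi'\le\pm(f-f_j)$. As in the classical maximum principle, we conclude that $|u-u_j|\le\norm{f-f_j}_{L^\infty(Q)}\to0$. By Theorem \ref{lin}(b), the $u_j$ are bounded in $W^{2,1}_{q,\rm loc}(Q)$, and (R2) follows in the weak limit.

\medskip\noindent\textbf{Property (R3).} Let $u-b\Phi(x-y)-ct$ have a backward maximum at $(x_0,t_0)$; the case of $-u$ is symmetric. We make the maximum strict in time by decreasing $c$ slightly. We make it strict in space by subtracting $|x-x_0|^4$ if $x_0\ne y$, and by increasing $b$ slightly if $x_0=y$. Subtracting $\eps/(t_0-t)$ then produces two-sided local maxima that converge to $(x_0,t_0)$ as $\eps\to0$. If $x_0\ne y$, Definition \ref{visc}(i) and \eqref{cone} give the result in the limit.

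If $x_0=y$, it suffices to prove the following claim. If $\psi$ is smooth and $u-b\Phi(x-y)-\psi(t)$ has a two-sided local maximum at $(x_1,t_1)$, then
\begin{equation}\label{claim}
\psi'(t_1)\le K_0b^{1+\gamma}+f(x_1,t_1).
\end{equation}
Again only the case $x_1=y$ needs an argument. After increasing $b$ slightly and adding $(t-t_1)^2$ to $\psi$, we may assume that the maximum is strict in a neighborhood $\ol B\times\ol I$ of $(y,t_1)$. For $z$ near $y$, let $(x_z,t_z)$ maximize $u-b\Phi(x-z)-\psi(t)$ over $\ol B\times\ol I$. Then $(x_z,t_z)\to(y,t_1)$ as $z\to y$. If $x_z\neq z$ along a sequence $z\to y$, then \eqref{claim} follows from Definition \ref{visc}(i) and \eqref{cone}. Otherwise $x_z=z$ for all $z$ near $y$. In that case $F(x):=\sup_I(u(x,\cdot)-\psi)$ satisfies $F(x)-F(z)\le b\Phi(x-z)$ for all $x,z$ near $y$. Since $\kappa>1$, $F$ is constant near $y$, and Definition \ref{visc}(ii) gives \eqref{claim}.
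\end{proof}

\subsection{The averaged comparison with cones}

\begin{proof}[Proof of Lemma \ref{abp}]
Set $K:=K_0b^{1+\gamma}$. The function $U$ is continuous. We call $x$ a contact point for $(y,t)$ if the maximum defining $U(y,t)$ is attained at $x$.

\medskip\noindent\textbf{Step 1.} Let $y\in E$, $t\in(t_1,t_2]$, and let $x$ be a contact point. We claim that
\begin{equation}\label{dini}
\liminf_{s\uparrow t}\frac{U(y,t)-U(y,s)}{t-s}\le K+f(x,t).
\end{equation}
Let $c$ be smaller than the left side. For $x'\in\ol B$ and $s\le t$ close to $t$,
\[
u(x',s)-b\Phi(x'-y)-cs\le U(y,s)-cs\le U(y,t)-ct,
\]
with equality at $(x',s)=(x,t)$. By (R3), $c\le K+f(x,t)$, which proves \eqref{dini}.

If $c>K+\max_{\ol B\times[t_1,t_2]}|f|$, then by \eqref{dini} the function $U(y,t)-ct$ can attain its maximum over a closed subinterval only at the left endpoint. Hence it is nonincreasing in $t$. In particular, $\partial_tU(y,\cdot)$ exists a.e., and $U(y,t_2)-U(y,t_1)\le\int_{t_1}^{t_2}\partial_tU(y,t)\,dt$. Let $E_t$ be the set of $y\in E$ at which $\partial_tU(y,t)$ exists and exceeds $K$. By Fubini's theorem, it suffices to show that for a.e.\ $t$,
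\begin{equation}\label{slice}
\int_{E_t}\big(\partial_tU(y,t)-K\big)\,dy\le\int_B\Big(|f|+\frac{C|f|^{n+1}}{b^{n(1+\gamma)}}\Big)(x,t)\,dx.
\end{equation}

\medskip\noindent\textbf{Step 2.} Let $\Omega_t:=\{x\in B:Du(x,t)\ne0\}$. By (R2), and since $q>n$, almost every $t\in(t_1,t_2)$ has the following properties. First, $u(\cdot,t)\in W^{2,q}_{\rm loc}(\Omega_t)$. Second, at a.e.\ $x\in\Omega_t$ the map $Du(\cdot,t)$ is differentiable, $\partial_tu(x,t)$ exists classically, and the equation holds. Fix such a $t$.

By \eqref{dini}, the points $y\in E_t$ that are their own contact points contribute at most $\int_B|f(y,t)|\,dy$ to the left side of \eqref{slice}. Every other $y\in E_t$ has a contact point $x\ne y$, at which $Du(x,t)=bD\Phi(x-y)\neq0$. By \eqref{cone}, $G(\xi):=|\xi|^\gamma\xi$ is the inverse of $D\Phi$, so that
\[
y=Y(x):=x-G\big(Du(x,t)/b\big).
\]
Let $\Gamma$ be the Borel set of those $x\in\Omega_t$ for which $Y(x)\in E_t$ and $x$ is a contact point for $(Y(x),t)$. The map $Y$ is continuous and belongs to $W^{1,q}_{\rm loc}(\Omega_t)$ with $q>n$, so it satisfies the area formula \cite{MM}. By \eqref{dini}, the remaining points $y$ contribute at most
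\begin{equation}\label{area}
\int_{\R^n}\sum_{x\in\Gamma\cap Y^{-1}(y)}|f(x,t)|\,dy=\int_\Gamma|f(x,t)|\,|\det DY(x)|\,dx.
\end{equation}

\medskip\noindent\textbf{Step 3.} Let $x\in\Gamma$ be a point with the differentiability properties listed in Step 2, and let $y=Y(x)$. Since $x$ is a contact point,
\[
P:=bD^2\Phi(x-y)-D^2u(x,t)\ge0.
\]
The function $U(y,\cdot)-u(x,\cdot)$ has a minimum at $t$, so $\partial_tu(x,t)=\partial_tU(y,t)>K$. The equation and \eqref{cone} give
\[
\min(1,p-1)\,|Du|^\gamma\norm P\le\tr(\A(Du)P)=K-\partial_tu+f\le|f|.
\]
Since $DG(Du/b)\,D^2\Phi(x-y)=I$, we have $DY(x)=b^{-1}DG(Du/b)P$. Therefore
\[
\norm{DY(x)}\le Cb^{-1-\gamma}|Du|^\gamma\norm P\le Cb^{-1-\gamma}|f(x,t)|.
\]
Inserting this bound into \eqref{area} proves \eqref{slice}.
\end{proof}

\end{document}
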